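\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Rs}{{\sf R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{A short construction of the Gibbs measure\\ on quadri-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of de Tili\`ere: on the dimer graph
$R^*$ attached to a rhombus tiling, Kenyon's local inverse of the Dirac
operator defines a Gibbs measure, which has minimal free energy when the
tiling is periodic. After its rows are rescaled, the Dirac operator is the
identity minus a unitary matrix. Pythagoras' theorem and the
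Cauchy--Schwarz inequality then show that the Boltzmann measures on discs
converge to the required measure, with an explicit rate. No periodic
approximation of the tiling is needed. In the periodic case, a symmetry
identifies the limit as the minimizer of the free energy.
\end{abstract}

\section{Introduction}

Quadri-tilings were introduced by de Tili\`ere \cite{dT}. Let $\Rs$ be an
edge-to-edge tiling of the plane by rhombi of side length $2$, in which
only finitely many angles occur. Cutting every rhombus along both
diagonals produces the {\bf rhombus-with-diagonals tiling} $R$, whose
faces are right triangles. A {\bf quadri-tiling} over $\Rs$ groups these
triangles into adjacent pairs. It is thus a {\bf dimer configuration}, or
perfect matching, of the dual graph $R^*$. We write $\M(R^*)$ for the set
of these matchings.

Give each edge $e$ of $R^*$ its {\bf critical weight} $\nu(e)$, the length
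of the edge of $R$ dual to it. On a finite graph, the {\bf Boltzmann
measure} picks a perfect matching with probability proportional to the
product of its weights. A probability measure on $\M(R^*)$ is a {\bf Gibbs
measure} if, for every finite set $F$ of edges, the conditional law of the
configuration in $F$ given the configuration outside $F$ is proportional
to the product of the weights, among the choices that complete a perfect
matching. This is equivalent to the formulation with annuli used in
\cite{dT,KOS}.

For doubly periodic bipartite graphs, the ergodic Gibbs measures form a
two-parameter family, described by Sheffield \cite{Sheffield} and by
Kenyon, Okounkov and Sheffield \cite{KOS}. For critical weights, with or
without periodicity, Kenyon \cite{Kenyon02} found an inverse $K^{-1}$ of
the Dirac operator $K$ whose entry $K^{-1}(b,w)$ can be read from a path
joining $w$ to $b$. The main theorem of \cite{dT} connects the two. For
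distinct edges $e_1=w_1b_1,\ldots,e_k=w_kb_k$, the {\bf cylinder}
$\{e_1,\ldots,e_k\}$ is the event that they all belong to the matching.

\begin{thm}[de Tili\`ere]\label{thm:intro}
There is a Gibbs measure $\mu^R$ on $\M(R^*)$ whose value on every
cylinder is
\begin{equation}\label{eq:main}
\mu^R(e_1,\ldots,e_k)=\Big(\prod_{i=1}^k K(w_i,b_i)\Big)
\det_{1\le i,j\le k}\big(K^{-1}(b_i,w_j)\big).
\end{equation}
If $R^*$ is doubly periodic, then $\mu^R$ is the unique minimizer of the
free energy per fundamental domain in the two-parameter family of ergodic
Gibbs measures of \cite{KOS}.
\end{thm}

The difficulty is to show that the right side of \eqref{eq:main} is a
probability at all. The proof in \cite{dT} first shows, through a study of
train-tracks, that every finite simply connected patch of $\Rs$ extends to
a periodic rhombus tiling. It then passes to a real version of $K$,
expresses the Boltzmann measure on a torus through four determinants, and
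takes the limit using the integral formula of \cite{KOS} and the absence
of a frozen phase \cite{KO}. Later constructions for related non-periodic
models follow the same route \cite{BdT11,BCdT}. In \cite{BCdT}, the
existence of periodic extensions is taken as a hypothesis.

Our proof stays in the given tiling and uses none of these steps. We
invert $K$ on a disc of radius $n$. The difference between this inverse
and $K^{-1}$ is a sum over the boundary of the disc. Because $K$ is, up to
scaling, the identity minus a unitary matrix, the coefficients in this sum
have $\ell^2$ norm at most $1$. They multiply $O(n)$ values of $K^{-1}$,
each of size $O(1/n)$, so the difference is $O(n^{-1/2})$.
Sections~\ref{sec:features} and~\ref{sec:gibbs} set up the notation and
state the result, and Section~\ref{sec:proof} contains the proof.

\begin{itemize}
\item We quote two theorems: Kenyon's theorem on $K^{-1}$, and the
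classification of ergodic Gibbs measures. They define the objects in
Theorem~\ref{thm:intro}, and \cite{dT} relies on both. Neither relates
$K^{-1}$ to a probability measure. The second is needed only for the last
sentence of the theorem.

\item The closest precedent for our method is the work of Lis on the Ising
model. He computed the norm of the Kac--Ward transition matrix, which is
$1$ at criticality \cite{Lis14,Lis19}, and in \cite{Lis19} he combined
finite-volume inverses with a null vector of the infinite operator. The
Kac--Ward operator is related to a Kasteleyn operator of $R^*$ \cite{CDC},
and Lemma~\ref{lem:unitary} is the dimer counterpart of his computation.
Controlling sums of squares of a fermionic observable along a boundary is
also a familiar idea from \cite{CS}. We have not seen these ideas used to
prove Theorem~\ref{thm:intro}.

\item Lemma~\ref{lem:kast} is the classical theory of Kasteleyn
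\cite{Kasteleyn} and Kenyon \cite{Kenyon97}. Lemma~\ref{lem:torus} is
arrow reversal in the known six-vertex description of quadri-tilings, see
\cite{Dubedat,BdT14}. We include proofs of both.
\end{itemize}

\section{Features of the graph $R^*$}\label{sec:features}

\subsection{Links and inner edges}

Let $X$ be the set of edges of $\Rs$, which we call {\bf sides}. The faces
of $\Rs$ have degree four, so its vertices can be labelled even and odd in
such a way that each side has one end of each kind. Direct a side $x$ from
its even end to its odd end. Call the triangle on its left $b(x)$ and
color it black; call the triangle on its right $w(x)$ and color it white.
The directions alternate around each rhombus, so adjacent triangles have
different colors and $R^*$ is bipartite. Since a triangle has one
hypotenuse, $x\mapsto w(x)$ and $x\mapsto b(x)$ are bijections from $X$ to
the white and to the black vertices of $R^*$. When measuring distances, we
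place $w(x)$ and $b(x)$ at their common circumcenter, the midpoint of $x$.

The edge $w(x)b(x)$ is the {\bf link} of $x$. Links have weight $2$, and
together they form a perfect matching $M_0$. All other edges of $R^*$ are
{\bf inner edges}. A rhombus with an angle $2\theta$ contains four of
them, forming a cycle with successive weights
$2\cos\theta,\,2\sin\theta,\,2\cos\theta,\,2\sin\theta$.

\subsection{Slopes}\label{subsec:slopes}

This subsection concerns only the doubly periodic case, in which $\Rs$ is
invariant under a rank two lattice $\Gamma$ of translations. We take
$\Gamma$ to preserve the parity of vertices, and hence the colors of
triangles.

A {\bf periodic flow} is a nonnegative $\Gamma$-invariant function
$\omega$ on the edges of $R^*$ which sums to $1$ at every vertex. We think
of it as running from white to black. If $\omega_0$ is the indicator of
$M_0$, then $\omega-\omega_0$ has no divergence. Its flux across a path of
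$R$ from a vertex $v$ to $v+\gamma$ therefore depends only on
$\gamma\in\Gamma$, and is additive in $\gamma$. The resulting element of
$\mathrm{Hom}(\Gamma,\RR)\simeq\RR^2$ is the {\bf slope} of $\omega$. The
slopes of all periodic flows fill a convex polygon $N$, the {\bf Newton
polygon} \cite[Proposition 3.2]{KOS}. The edge probabilities of an
invariant measure form a periodic flow, whose slope is called the slope of
the measure. It is the mean change of the height function per period.

\begin{lem}\label{lem:slope}
A periodic flow equal to $1/2$ on every link has slope $0$. Moreover, $0$
is an interior point of $N$.
\end{lem}

\begin{proof}
Join a vertex $v$ of $\Rs$ to $v+\gamma$ by a path of sides. This path
crosses only links and has even length, and the white triangle is
alternately on its left and on its right. As $\omega-\omega_0=-1/2$ on
every link, the flux is $0$.

In particular, the flow equal to $1/2$ on links and $1/4$ on inner edges
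has slope $0$. It is positive on every edge, so it remains a periodic flow
if we send a small amount $\varepsilon$, of either sign, around a closed
path of the toroidal graph $R^*/\Gamma$. This changes the slope by
$\varepsilon$ times the intersection number with the path. Two paths with
independent homology classes give changes in independent directions, so
the convex set $N$ contains a neighborhood of $0$.
\end{proof}

\section{Gibbs measure on quadri-tilings}\label{sec:gibbs}

\subsection{The Dirac operator and its inverse}

Identify the plane with $\C$. If a white triangle $w$ and a black triangle
$b$ are adjacent, let $u\in\C$ be their common edge, directed so that $w$
is on its right, and set
\[
K(w,b)=iu .
\]
Otherwise set $K(w,b)=0$. Thus $K(w,b)$ has modulus $\nu(wb)$ and is
normal to the common edge, pointing from white to black. This is the
white-to-black block of the {\bf Dirac operator} of \cite{Kenyon02,dT},
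the only block that appears in \eqref{eq:main}.

\begin{thm}[Kenyon {\cite[Theorems 4.1--4.3]{Kenyon02}}]\label{thm:kenyon}
There is exactly one matrix $K^{-1}$ such that
$\sum_b K(w',b)K^{-1}(b,w)=\delta_{w',w}$ and $K^{-1}(b,w)\to0$ as
$|b-w|\to\infty$. For each $w$ it satisfies
\begin{equation}\label{eq:decay}
K^{-1}(b,w)=O\big(|b-w|^{-1}\big),
\end{equation}
and for each link $wb$,
\begin{equation}\label{eq:half}
K(w,b)K^{-1}(b,w)=1/2 .
\end{equation}
\end{thm}

Estimate \eqref{eq:decay} is the leading order of Kenyon's Theorem~4.3,
which is how he proves that his local formula vanishes at infinity. The
value \eqref{eq:half} is part of the computation of $K^{-1}$ at adjacent
vertices in the proof of his Theorem~4.2. Non-periodic graphs with
finitely many angles are covered by \cite[Section 2.4]{Kenyon02}.

\subsection{The two-parameter family}

In the doubly periodic case, let $\bar\mu_n$ be the Boltzmann measure on
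the toroidal graph $R^*/n\Gamma$.

\begin{thm}[Sheffield \cite{Sheffield}; see
{\cite[Theorem 2.1 and Section 2.2.3]{KOS}}]\label{thm:sheffield}
Each interior point of $N$ is the slope of exactly one ergodic Gibbs
measure. The measures $\bar\mu_n$ converge to an ergodic Gibbs measure
$\mu_{\min}$, which is the unique member of the two-parameter family with
minimal free energy per fundamental domain.
\end{thm}

\subsection{Statement of the result}

Let $X_n$ be the set of sides whose midpoints are within distance $n$ of
the origin. Let $R_n^*$ be the subgraph of $R^*$ induced by the vertices
$w(x)$ and $b(x)$ with $x\in X_n$. It has a perfect matching, made of its
links, so its Boltzmann measure $\mu_n$ is defined. By adding the links of
all sides outside $X_n$, we regard $\mu_n$ as a measure on $\M(R^*)$. The
following statement contains Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
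The measures $\mu_n$ converge weakly to a Gibbs measure $\mu^R$ satisfying
\eqref{eq:main}. On each fixed cylinder, the error is $O(n^{-1/2})$. If
$R^*$ is doubly periodic, then $\mu^R=\mu_{\min}$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section~\ref{subsec:unitary} gives the geometric property on which the
proof rests. Section~\ref{subsec:disc} computes $\mu_n$, and
Section~\ref{subsec:conv} proves the estimate that yields convergence.
Section~\ref{subsec:torus} gives the symmetry used in the periodic case,
and Section~\ref{subsec:end} concludes.

\subsection{A geometric property of the Dirac operator}\label{subsec:unitary}

Write $\kappa_x=K(w(x),b(x))$, so that $|\kappa_x|=2$. Define matrices
indexed by $X$:
\[
A(x,y)=\kappa_x^{-1}K(w(x),b(y)),\qquad
G(x,y)=K^{-1}(b(x),w(y))\,\kappa_y .
\]
Then $AG=\Id$ and $A(x,x)=1$. Below, $\|\cdot\|$ is the norm of
$\ell^2(X)$.

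\begin{lem}\label{lem:unitary}
The matrix $U=\Id-A$ is unitary. In particular, $\|gU\|=\|g\|$ for every
finitely supported row vector $g$.
\end{lem}

\begin{proof}
The entry $U(x,y)$ is nonzero only if $w(x)b(y)$ is an inner edge. Group
the rows $x$ by the rhombus containing $w(x)$, and the columns $y$ by the
rhombus containing $b(y)$. Then $U$ splits into $2\times2$ blocks, one for
each rhombus, on disjoint sets of rows and columns.

Place the center of a rhombus at $0$, and let $p,q,-p,-q$ be its vertices
in counterclockwise order, with the triangle $0,p,q$ white. The
corresponding block of $K$ is
\[
i\begin{pmatrix} q&-p\\ p&-q\end{pmatrix}.
\]
Its rows are orthogonal, because the diagonals are perpendicular:
$q\bar p+p\bar q=0$. They have norm $2$, because $|p|^2+|q|^2=4$. The
block of $U$ is obtained by dividing each row by a number of modulus $2$,
so it is unitary.
\end{proof}

\subsection{The Boltzmann measure on a disc}\label{subsec:disc}

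Let $K_n$ be the restriction of $K$ to the vertices of $R_n^*$.

\begin{lem}\label{lem:kast}
The matrix $K_n$ is invertible, and for distinct edges $e_i=w_ib_i$ of
$R_n^*$,
\begin{equation}\label{eq:finite}
\mu_n(e_1,\ldots,e_k)=\Big(\prod_{i=1}^k K(w_i,b_i)\Big)
\det_{1\le i,j\le k}\big(K_n^{-1}(b_i,w_j)\big).
\end{equation}
\end{lem}

\begin{proof}
Traverse a simple cycle $C$ of $R^*$ counterclockwise. Let $\Pi(C)$ be the
product of the entries of $K$ on the edges traversed from white to black,
divided by the product on the remaining edges of $C$.

Suppose first that $C$ bounds the face of $R^*$ around a vertex $v$ of
$R$. Let $u_1,\ldots,u_{2\ell}$ be the edge vectors leaving $v$, in
counterclockwise order, with a white triangle between $u_1$ and $u_2$.
Then $\Pi(C)=(-1)^\ell\prod_{j=1}^{\ell}u_{2j}/u_{2j-1}$. The argument of
the last product is the total angle of the white triangles at $v$. This is
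$\pi$: the diagonals of a rhombus bisect its angles, and they meet at
right angles. So $\Pi(C)$ is real, with sign $(-1)^{\ell+1}$.

Now let $C$ have length $2\ell$, and let it strictly enclose $m$ vertices
and $a$ edges. By Euler's formula it encloses $a-m+1$ faces, and their
half-degrees add up to $a+\ell$. Since $\Pi(C)$ is the product of the
values of $\Pi$ on these faces, it is real with sign $(-1)^{\ell+1+m}$.

Two perfect matchings of $R_n^*$, extended by links to $R^*$, differ along
finitely many disjoint cycles. The vertices inside such a cycle $C$ are
matched to each other, so $m$ is even. Switching the matching along $C$
multiplies the corresponding term of $\det K_n$ by
$(-1)^{\ell+1}\Pi(C)^{\pm1}>0$. Hence all nonzero terms of $\det K_n$ have
the same argument, and their moduli are the weights of the matchings.

It follows that $\det K_n\ne0$, and that $\mu_n(e_1,\ldots,e_k)\det K_n$
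is the sum of the terms containing all the entries $K(w_i,b_i)$. Jacobi's
identity for complementary minors gives \eqref{eq:finite}. (If two of the
edges share a vertex, both sides vanish.)
\end{proof}

\subsection{Convergence of the inverse on discs}\label{subsec:conv}

\begin{proposition}\label{prop:conv}
For fixed $b$ and $w$, we have $K_n^{-1}(b,w)=K^{-1}(b,w)+O(n^{-1/2})$.
\end{proposition}

\begin{proof}
Write $b=b(x)$ and $w=w(y)$, and take $n$ so large that $x,y\in X_n$.
Define a row vector $g$ by
\[
g(z)=K_n^{-1}(b(x),w(z))\,\kappa_z\quad\text{for }z\in X_n,\qquad
g(z)=0\quad\text{otherwise}.
\]
We must show that $g(y)=G(x,y)+O(n^{-1/2})$. By \eqref{eq:finite}, $g(x)$
is the probability of the link of $x$, so $0\le g(x)\le1$.

Since $K_n^{-1}K_n=\Id$, the vector $gA$ agrees with $\delta_x$ on $X_n$.
Thus
\begin{equation}\label{eq:h}
gA=\delta_x-h,
\end{equation}
where $h$ is supported on the set $\partial X_n$ of sides outside $X_n$
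that share a rhombus with a side in $X_n$. Equivalently,
$gU=(g-\delta_x)+h$. The two summands have disjoint supports, so
Lemma~\ref{lem:unitary} gives $\|g\|^2=\|g-\delta_x\|^2+\|h\|^2$. That is,
\[
\|h\|^2=2g(x)-1\le1 .
\]
Multiply \eqref{eq:h} on the right by $G$. All sums involved are finite
and $AG=\Id$, so
\[
g(y)=G(x,y)-\sum_{z\in\partial X_n}h(z)\,G(z,y).
\]
By the Cauchy--Schwarz inequality,
\[
|g(y)-G(x,y)|^2\le\sum_{z\in\partial X_n}|G(z,y)|^2 .
\]
The rhombi meeting $\partial X_n$ lie within a bounded distance of the
circle of radius $n$. Their areas are bounded below, since there are
finitely many angles. The last sum therefore has $O(n)$ terms, and each
term is $O(n^{-2})$ by \eqref{eq:decay}.
\end{proof}

\subsection{A symmetry of the Boltzmann measure on the torus}\label{subsec:torus}

\begin{lem}\label{lem:torus}
If $R^*$ is doubly periodic, every link has probability $1/2$ under
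$\bar\mu_n$.
\end{lem}

\begin{proof}
Divide all weights by $2$, which does not change the measure. Links now
have weight $1$. The total weight of the matchings whose set of links is
exactly $S$ is a product over the rhombi. The factor of a rhombus depends
on which of its four links belong to $S$. It is $1$ if all four do, and
$\cos^2\theta+\sin^2\theta=1$ if none does. If exactly two do, on adjacent
sides, it is the weight of the inner edge joining the other two triangles.
In every other case it is $0$.

Opposite inner edges have equal weights, so each factor is unchanged when
$S$ is replaced by its complement. The random set of links thus has the
same law as its complement.
\end{proof}

\subsection{End of the proof}\label{subsec:end}

\noindent{\it Existence.} By Lemma~\ref{lem:kast} and
Proposition~\ref{prop:conv}, $\mu_n(e_1,\ldots,e_k)$ converges to the
right side of \eqref{eq:main}, with error $O(n^{-1/2})$. By
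inclusion--exclusion, the probability of every event depending on finitely
many edges converges. Since $\M(R^*)$ is compact, $\mu_n$ converges weakly
to a probability measure $\mu^R$, and this measure satisfies
\eqref{eq:main}.

\medskip
\noindent{\it Gibbs property.} Let $F$ be a finite set of edges. The
conditional law that the Gibbs property prescribes in $F$ depends only on
the edges touching $F$. Let $F'\supset F$ be a finite set containing those
edges. For large $n$, under $\mu_n$, the law in $F$ given the
configuration in $F'\setminus F$ is the prescribed one. This is a finite
set of linear relations between probabilities of events depending on $F'$,
so it also holds for $\mu^R$. Letting $F'$ increase to the set of all
edges shows that $\mu^R$ is a Gibbs measure.

\medskip
\noindent{\it Periodic case.} By the uniqueness in
Theorem~\ref{thm:kenyon}, $K^{-1}$ is $\Gamma$-invariant, and hence so is
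$\mu^R$. Apply \eqref{eq:main} to $F_1\cup(F_2+\gamma)$, where $F_1$ and
$F_2$ are finite sets of edges. As $|\gamma|\to\infty$, the two
off-diagonal blocks of the matrix tend to $0$, so the probability tends to
the product of the probabilities of the cylinders $F_1$ and $F_2$. Thus
$\mu^R$ is mixing, and in particular ergodic.

Every link has probability $1/2$ under $\mu^R$, by \eqref{eq:half}. The
same holds under $\mu_{\min}=\lim\bar\mu_n$, by Lemma~\ref{lem:torus}. By
Lemma~\ref{lem:slope}, these two ergodic Gibbs measures both have slope
$0$, which is interior to $N$. Theorem~\ref{thm:sheffield} gives
$\mu^R=\mu_{\min}$. \qed

\begin{remark}
A comment after the theorem in \cite{dT} extends it to every doubly
periodic isoradial graph with bipartite dual. Lemma~\ref{lem:unitary} is
special to $R^*$, so for that extension we only record a condensed form of
de Tili\`ere's own argument. By \cite[Section~4]{KOS}, the measure
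$\mu_{\min}$ is given by \eqref{eq:main} with $K$ replaced by a real
periodic Kasteleyn matrix ${\sf K}$, and $K^{-1}$ by a right inverse
${\sf L}$ of ${\sf K}$. The entries of ${\sf L}$ are Fourier coefficients
of finitely many integrable functions on the unit torus, so they vanish at
infinity by the Riemann--Lebesgue lemma.

In any such graph the white angles at a vertex add up to $\pi$, since each
edge makes equal angles with the radii to the two neighboring
circumcenters. The computation in Lemma~\ref{lem:kast} then shows that $K$
and ${\sf K}$ have the same value of $\Pi$ on every face. Hence
$K(w,b)=\phi(w){\sf K}(w,b)\phi(b)$ for some function $\phi$ of modulus
$1$. Kenyon's uniqueness theorem, which holds for these graphs, gives
$K^{-1}(b,w)=\phi(b)^{-1}{\sf L}(b,w)\phi(w)^{-1}$, and $\phi$ cancels in
\eqref{eq:main}.
\end{remark}

\end{document}
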